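\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}^{h}_{\infty}}
\newcommand{\Hb}{\mathcal{H}^{\beta}_{\infty}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Level sets of critical Riesz potentials]{The optimal decay of level sets of critical Riesz potentials for every Hausdorff content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez and Spector proved that, for $f$ in the unit ball of the Lorentz space $L^{N/\alpha,q}(\Omega)$, the set $\{|I_\alpha f|>t\}$ has $\beta$-dimensional Hausdorff content at most $Ce^{-ct^{q'}}$. We determine the largest possible content of this set for an arbitrary gauge function $h$. Up to a factor independent of both $h$ and $t$, it is the largest $m\le h(R)$ for which
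\[
\int_0^R\min\Big\{1,\frac{h(r)}{m}\Big\}^{\alpha q'/N}\frac{dr}{r}\ge\kappa\, t^{q'},
\]
where $|B(0,R)|=|\Omega|$ and $\kappa$ is explicit. In particular, there is uniform decay if and only if $\int_0^1h(r)^{\alpha q'/N}dr/r<\infty$. For the gauges $(\log 1/r)^{-\delta}$ which satisfy this condition, with $\delta\ge1$ and $q\le N/\alpha$, we also find the exact asymptotics as $t\to\infty$. These are realized on binary Cantor sets.
\end{abstract}

\maketitle

\section{Introduction}

A lemma that goes back to H.~Cartan's 1928 thesis \cite{Cartan} says that if $P$ is a monic polynomial of degree $n$ and $\beta>0$, then the set where $\frac1n\log\frac1{|P|}>t$ can be covered by discs whose radii satisfy $\sum r_i^\beta\le e\,2^\beta e^{-\beta t}$. This is an exponential decay estimate for the level sets of a potential. Its rate is optimal, and its constant does not deteriorate as $\beta\to0$. We shall prove estimates of this quality for the Riesz potentials
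\[
I_\alpha f(x)=\frac1{\gamma(\alpha)}\int_{\R^N}\frac{f(y)}{|x-y|^{N-\alpha}}\,dy,
\qquad \gamma(\alpha)=\frac{\pi^{N/2}2^\alpha\Gamma(\alpha/2)}{\Gamma((N-\alpha)/2)},
\]
of functions in a critical Lorentz space, and for all Hausdorff contents at once.

Throughout, $\Omega\subset\R^N$ is a nonempty bounded open set, $\alpha\in(0,N)$ and $q\in(1,\infty]$. With $\omega_\beta=\pi^{\beta/2}/\Gamma(\beta/2+1)$, we define $R$ by $|\Omega|=\omega_NR^N$ and put
\begin{equation}\label{constants}
p=\frac N\alpha,\qquad \theta=\frac{q'}p,\qquad \Lambda=\frac{\omega_N^{1/p'}}{\gamma(\alpha)},\qquad \kappa=\frac1{N\Lambda^{q'}}.
\end{equation}
A \emph{gauge} is an increasing homeomorphism $h$ of $[0,\infty)$ such that $h(r)/r^N$ is non-increasing. The last condition is no real restriction, see \cite[Section 2]{ENV}. The associated content is
\[
\Hh(E)=\inf\Big\{\sum_ih(r_i):E\subset\bigcup_iB(x_i,r_i)\Big\},
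\]
and the quantity we study is
\[
\Phi_h(t)=\sup\big\{\Hh(\{x\in\Omega:|I_\alpha f(x)|>t\}):\ f\in L^{p,q}(\Omega),\ \|f\|_{p,q}\le1\big\}.
\]
Here $\|\cdot\|_{p,q}$ is the usual Lorentz quasi-norm, so that $\|\cdot\|_{p,p}=\|\cdot\|_{L^p}$. When $h(r)=\omega_\beta r^\beta$, $\beta\in(0,N]$, we write $\Hb$ and $\Phi_\beta$.

In this notation, the main theorem of \'A.~D.~Mart\'inez and D.~Spector \cite{MS}, which builds on work of D.~R.~Adams \cite{Adams1973} and of H.~Brezis and S.~Wainger \cite{BW}, is the inequality
\begin{equation}\label{MSineq}
\Phi_\beta(t)\le Ce^{-ct^{q'}},
\end{equation}
with $c,C$ depending on $N,\alpha,q,\Omega$ and $\beta$. For fixed $\beta$ the best rate can be read off from sharp trace inequalities for measures with $\mu(B(x,r))\le r^\beta$. These are due to A.~Cianchi \cite{Cianchi} for first order gradients, to L.~Fontana and C.~Morpurgo \cite{FM} for Riesz potentials with $q=p$, and to P.~Roychowdhury and D.~Spector \cite[Theorems 1.2 and 1.4]{RS} on the Lorentz scale. Together with Frostman's lemma, they give \eqref{MSineq} with $c=\beta\kappa$ if $q<\infty$ and with any $c<\beta\kappa$ if $q=\infty$, and no larger rate is possible. Our first theorem says that the estimate with rate $\beta\kappa$ is two-sided, holds for every $q$, and is uniform in the dimension, as in Cartan's lemma.

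\begin{theorem}\label{power}
There is $C=C(N,\alpha,q,\Omega)$ such that
\[
C^{-1}e^{-\beta\kappa t^{q'}}\le\Phi_\beta(t)\le Ce^{-\beta\kappa t^{q'}}
\qquad\text{for all }\beta\in(0,N]\text{ and }t>0.
\]
\end{theorem}

The proof also gives exponential integrability in the sense of Choquet at the critical rate, again uniformly in $\beta$.

\begin{corollary}\label{choquet}
If $q<\infty$, there is $C=C(N,\alpha,q,\Omega)$ such that
\[
\int_\Omega\exp\big(\beta\kappa|I_\alpha f|^{q'}\big)\,d\Hb\le C
\]
for all $\beta\in(0,N]$ and all $f\in L^{p,q}(\Omega)$ with $\|f\|_{p,q}\le1$.
\end{corollary}

The uniformity in $\beta$ suggests that decay persists for some gauges of dimension zero, about which \eqref{MSineq} and the trace inequalities above say nothing. For a gauge $h$ and $m,\tau>0$, define
\begin{gather*}
\Psi_h(m)=\int_0^R\min\Big\{1,\frac{h(r)}m\Big\}^{\theta}\frac{dr}r,\\
m_h(\tau)=\max\{m\in(0,h(R)]:\Psi_h(m)\ge\tau\}.
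\end{gather*}
Our main result determines $\Phi_h$ for every gauge.

\begin{theorem}\label{main}
There is $C=C(N,\alpha,q,\Omega)$ such that, for every gauge $h$ and every $t>0$,
\[
C^{-1}m_h(\kappa t^{q'})\le\Phi_h(t)\le C\,m_h(\kappa t^{q'}).
\]
\end{theorem}

\begin{corollary}\label{dini}
One has $\Phi_h(t)\to0$ as $t\to\infty$ if and only if
\begin{equation}\label{dinicond}
\int_0^1h(r)^{\alpha q'/N}\,\frac{dr}r<\infty.
\end{equation}
Moreover, the following hold as $t\to\infty$.
\begin{enumerate}
\item If $h(r)=\exp(-(\log\frac1r)^\zeta)$ for small $r$, where $0<\zeta<1$, then $\Phi_h(t)\asymp\exp(-(\kappa t^{q'})^\zeta)$.
\item If $h(r)=(\log\frac1r)^{-\delta}$ for small $r$, where $\delta\theta>1$, then $\Phi_h(t)\asymp t^{-\delta q'}$.
\end{enumerate}
\end{corollary}

For $q=p$, condition \eqref{dinicond} is the classical one in the comparison of capacities with Hausdorff contents by V.~G.~Maz'ya and V.~P.~Havin \cite{MH}; see \cite[Chapter 5]{AH}, and \cite{Netrusov} for Besov spaces. Such comparisons carry an unspecified constant in front of the capacity, which here means a constant multiplying $t$. In Theorem \ref{main} the same $\kappa$ appears on both sides. Without this one could not obtain the order of magnitude in Theorem \ref{power} or in Corollary \ref{dini}(1). Two-sided bounds for all gauges, expressed through an implicit equation, were obtained for singular Riesz transforms of measures by V.~Eiderman, F.~Nazarov and A.~Volberg \cite{ENV}. We also mention the capacitary John--Nirenberg inequalities of \cite{CS,BCRS}. The second of these papers allows general gauges, but it assumes that the mean oscillation is bounded with respect to the content itself.

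For logarithmic gauges we can remove the remaining constant $C$ as well.

\begin{theorem}\label{exact}
Let $1<q\le p$, and let $h$ be a gauge with $h(r)=(\log\frac1r)^{-\delta}$ for small $r$, where $\delta\ge1$ and $\delta\theta>1$. Then
\[
\lim_{t\to\infty}(\kappa t^{q'})^\delta\,\Phi_h(t)=\Big(\frac{2^\theta-1}{2^\theta-2^{1/\delta}}\Big)^{\delta}.
\]
\end{theorem}

This limit is strictly smaller than the corresponding limit for $m_h$, which is $(\delta\theta/(\delta\theta-1))^\delta$. The number $2$ appears because it is optimal for a level set to split repeatedly into two equal parts. For $q=p\ge2$ the theorem covers every $\delta$ for which there is decay. When $q>p$ or $\delta<1$ we obtain only the order of magnitude given in Corollary \ref{dini}.

Section \ref{prelim} collects what we need about Lorentz spaces and gauges. In Section \ref{aux} we prove a Frostman lemma without loss of mass, a rearrangement estimate for contents, a lower bound on Cantor sets, and a sharp energy estimate on trees. Section \ref{proofs} contains the proof of Theorem \ref{main}, then those of its consequences, and lastly that of Theorem \ref{exact}.

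\section{Preliminaries on Lorentz spaces and gauges}\label{prelim}

Unless other dependences are indicated, $C$ denotes a constant that depends only on $N,\alpha,q$. Balls are open, functions on $\Omega$ are extended by zero, and $1/q=0$, $q'=1$ if $q=\infty$. We put $|I_\alpha f(x)|=\infty$ where the integral is not absolutely convergent. Thus $|I_\alpha f|\le I_\alpha|f|$ everywhere. By Fatou's lemma, the sets $\{I_\alpha|f|>t\}$ are open.

Let $f^*$ be the non-increasing rearrangement of $f$, let $f^{**}(s)=\frac1s\int_0^sf^*$, and set
\[
\|f\|_{p,q}=\|s^{1/p}f^*(s)\|_{L^q(ds/s)},\qquad
\|f\|_{(p,q)}=\|s^{1/p}f^{**}(s)\|_{L^q(ds/s)},
\]
the norms being taken on $(0,\infty)$. We use the standard facts (see \cite[Section 1.4]{Grafakos} and \cite[Section 2]{MS})
\begin{gather}
\|f\|_{(p,q)}\le p'\|f\|_{p,q},\label{hardy}\\
\|f\|_{p,q}=p^{1/q}\big\|\lambda\,|\{|f|>\lambda\}|^{1/p}\big\|_{L^q(d\lambda/\lambda)},\label{distr}
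\end{gather}
and $\|f\|_{L^p}\le C\|f\|_{p,q}$ for $q\le p$. The rearrangement of the Riesz kernel is $\Lambda s^{-1/p'}$. The Hardy--Littlewood inequality therefore gives
\begin{equation}\label{bathtub}
I_\alpha\chi_E(x)\le p\Lambda|E|^{1/p},
\end{equation}
with equality when $E$ is a ball centred at $x$. It also gives
\begin{equation}\label{HL}
\int|f|g\,dy\le v f^{**}(v/\epsilon)\qquad\text{if }0\le g\le\epsilon\text{ and }\int g\,dy=v.
\end{equation}

The following is \cite[Lemma 1]{Adams1988}. It is needed only for Corollary \ref{choquet}.

\begin{lemma}[Adams]\label{adams}
Let $1<q<\infty$, and let $a\ge0$ be measurable on $\R\times(0,\infty)$. Suppose that $a(x,y)\le1$ for $0<x<y$, and that $\int_{\R\setminus(0,y)}a(x,y)^{q'}dx\le B$ for all $y>0$. If $\psi\ge0$ and $\|\psi\|_{L^q(\R)}\le1$, then
\[
\int_0^\infty\exp\Big(\Big(\int_\R a(x,y)\psi(x)\,dx\Big)^{q'}-y\Big)dy\le C(q,B).
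\]
\end{lemma}

We turn to gauges. Every gauge satisfies
\begin{equation}\label{doubling}
h(\lambda r)\le\lambda^Nh(r)\qquad\text{for }\lambda\ge1.
\end{equation}
If \eqref{dinicond} fails, then $\Psi_h\equiv\infty$ and $m_h\equiv h(R)$. If it holds, then $\Psi_h$ is finite, continuous and decreasing, and $\Psi_h(0+)=\infty$. Hence $m_h$ is always well defined, and $\Psi_h(m_h(\tau))=\tau$ whenever $m_h(\tau)<h(R)$. The next lemma converts additive errors in $\tau$ into multiplicative errors in $m$.

\begin{lemma}\label{absorb}
If $0<m\le h(R)$ and $L\ge1$, then
\[
\Psi_h(m/L)\ge\Psi_h(m)+\tfrac1N\log L.
\]
\end{lemma}

\begin{proof}
By \eqref{doubling}, $Lh(r)\ge h(L^{1/N}r)$. Thus
\[
\Psi_h(m/L)\ge\int_0^{L^{1/N}R}\min\{1,h(r)/m\}^\theta\,\frac{dr}r,
\]
and the minimum equals $1$ for $r\ge R$.
\end{proof}

\section{Auxiliary results}\label{aux}

We begin with a form of Frostman's lemma in which the constant multiplies the radius and not the mass. This matters for Theorem \ref{exact}. The statement is in the spirit of the weighted covering theorem \cite[2.10.24]{Federer}, and the proof adapts the primal--dual method of \cite{CP}.

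\begin{lemma}\label{frostman}
Let $h$ be a gauge, let $U\subset\R^N$ be open, and let $M\in(0,\infty)$ satisfy $M\le\Hh(U)$. Then there is a Borel measure $\mu$ of mass $M$, concentrated on $U$, such that $\mu(B(x,r))\le h(120r)$ for every ball.
\end{lemma}

\begin{proof}
Let $\varrho(x)=\frac12\min\{1,\operatorname{dist}(x,U^c)\}$, let $(x_j)$ be dense in $U$, and put $\varrho_j=\varrho(x_j)$. The union of the balls $B_j=B(x_j,\varrho_j)$ is $U$. For a finite nonempty $J\subset\mathbb N$ let $F_J=\bigcup_{j\in J}B_j$. Choose $c_1,c_2,\ldots\ge0$ successively, with $c_n$ as large as possible subject to
\begin{equation}\label{constraint}
\sum_{j\in J}c_j\le h(4\diam F_J)
\end{equation}
for all nonempty $J\subset\{1,\dots,n\}$. Call $J$ tight if equality holds in \eqref{constraint}. Every index belongs to a tight set.

We claim that $\sum c_j\ge M$. We may suppose that the sum is finite, in which case the sets $F_J$ with $J$ tight have uniformly bounded diameters. By Vitali's selection argument \cite[2.8.4]{Federer}, they contain a disjoint subfamily such that each of them meets a selected set of at least half its diameter. This subfamily is countable, since its members are open. Hence $U$ is covered by balls of radii $4\diam F_J$, one for each selected $J$. The selected index sets are disjoint and tight, so $\Hh(U)\le\sum c_j$, which proves the claim.

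After decreasing the $c_j$ we may assume that $\sum c_j=M$. Put $d\mu=\sum c_j|B_j|^{-1}\chi_{B_j}dy$. Fix a ball $B=B(x,r)$ and write $\varrho=\varrho(x)$. If $B_j$ meets $B$, then $|\varrho_j-\varrho|\le(r+\varrho_j)/2$, so that
\[
(2\varrho-r)/3\le\varrho_j\le2\varrho+r,\qquad B_j\subset B(x,3r+4\varrho).
\]
By \eqref{constraint}, the corresponding $c_j$ have sum at most $h(24r+32\varrho)$. This suffices if $\varrho\le3r$. If $\varrho>3r$, then $\varrho_j\ge\varrho/3$ for these $j$, and \eqref{doubling} gives $\mu(B)\le(3r/\varrho)^Nh(40\varrho)\le h(120r)$.
\end{proof}

The next lemma plays the part that O'Neil's inequality \cite{ONeil} and its variants play in \cite{Adams1988,FM,RS}. The point is that its error term is bounded independently of the gauge.

\begin{lemma}\label{rearr}
Let $h$ be a gauge and $m>0$. Put $V=|\Omega|$, $C_0=2\cdot120^N$,
\[
w(s)=\min\big\{1,h\big((s/\omega_N)^{1/N}\big)/m\big\},\qquad s_0=\omega_Nh^{-1}(m)^N.
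\]
There is a function $W_m=w^{1/p}\chi_{(0,V]}+Z_m$ on $(0,\infty)$, jointly measurable in $m$ and $s$, such that
\begin{equation}\label{error}
0\le Z_m\le C,\qquad\int_0^\infty Z_m\frac{ds}s\le C,\qquad Z_m(s)=0\ \text{ if }2s_0<s\le V,
\end{equation}
and such that for every $f\in L^{p,q}(\Omega)$, with $\phi(s)=s^{1/p}f^{**}(s)/p'$,
\begin{equation}\label{rearrineq}
\Hh\Big(\Big\{x\in\R^N:I_\alpha|f|(x)>\Lambda\int_0^\infty W_m\phi\,\frac{ds}s\Big\}\Big)\le C_0m.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $U=\{I_\alpha|f|>t\}$ satisfies $\Hh(U)>C_0m$. By Lemma \ref{frostman} and \eqref{doubling}, there is a probability measure $\nu$ on $U$ with $\nu(B(y,r))\le h(r)/(2m)$ for all balls. By Tonelli's theorem,
\begin{equation}\label{tonelli}
t<\int I_\alpha|f|\,d\nu=\frac{N-\alpha}{\gamma(\alpha)}\int_0^\infty r^{\alpha-N}\int|f(y)|\,\nu(B(y,r))\,dy\,\frac{dr}r.
\end{equation}
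For $k\ge0$ let $v_k=\omega_Nh^{-1}(2^{-k}m)^N$ and $s_k=2^kv_k$, and put $v_{-1}=s_{-1}=\infty$. Then $v_k\downarrow0$. The sequence $(s_k)$ is non-increasing, because $h(r)/r^N$ is non-increasing.

If $v=\omega_Nr^N$ lies in $(v_k,v_{k-1}]$, the function $y\mapsto\nu(B(y,r))$ is bounded by $2^{-k}$ and has integral $v$. By \eqref{HL}, the inner integral in \eqref{tonelli} is then at most $vf^{**}(2^kv)$. Changing variables from $r$ to $v$, and then to $s=2^kv$, we get
\[
t<\frac\Lambda{p'}\sum_{k\ge0}\int_{v_k}^{v_{k-1}}v^{1/p}f^{**}(2^kv)\frac{dv}v
=\Lambda\sum_{k\ge0}2^{-k/p}\int_{s_k}^{2s_{k-1}}\phi\,\frac{ds}s.
\]
The intervals $(s_k,s_{k-1}]$ are disjoint. On the $k$-th one we have $s>v_k$, and so $2^{-k}\le w(s)$. Consequently
\[
t<\Lambda\int_0^\infty(w^{1/p}+Z)\phi\,\frac{ds}s,\qquad
Z=\sum_{k\ge1}2^{-k/p}\chi_{(s_{k-1},2s_{k-1}]}.
\]
The function $Z$ has the three properties in \eqref{error}. For $s\ge V$, $\phi(s)$ is a constant multiple of $s^{-1/p'}$. Hence
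\[
\int_V^\infty(w^{1/p}+Z)\phi\,\frac{ds}s\le C'\int_V^{2V}\phi\,\frac{ds}s
\]
with $C'=C'(p)$. Set $Z_m=Z\chi_{(0,V]}+C'\chi_{(V,2V]}$, which depends on neither $f$ nor $t$. We have shown that $\Hh(U)>C_0m$ implies $t<\Lambda\int W_m\phi\,ds/s$, and this is \eqref{rearrineq}.
\end{proof}

By \eqref{error} and the mean value theorem,
\begin{equation}\label{Wpower}
W_m^{q'}\le w^\theta\chi_{(0,V]}+CZ_m.
\end{equation}

As is customary in the theory of capacities \cite[Section 5.3]{AH}, our lower bounds come from Cantor sets. Let $b\ge2$ be an integer and let $d_k\downarrow0$. A \emph{Cantor set of type $(b,(d_k))$ centred at $x_0$} is a set $K=\bigcap_{k\ge0}\bigcup_{Q\in\mathcal G_k}Q$. Here $\mathcal G_k$ consists of $b^k$ closed cubes of diameter $d_k$ with disjoint interiors, each containing $b$ cubes of $\mathcal G_{k+1}$, and the cube in $\mathcal G_0$ has centre $x_0$. Dividing mass equally at each step produces a probability measure $\nu_K$ on $K$ such that, for every ball $B$ and every $k$,
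\begin{equation}\label{natural}
\nu_K(B)\le b^{-k}\,\#\{Q\in\mathcal G_k:Q\cap B\ne\emptyset\}.
\end{equation}
We need test functions on $K$ that lose only an additive constant.

\begin{lemma}\label{cantor}
Let $K$ be as above, and put $a_k=b^{-k\theta}$ and $\eta=1-b^{-\theta/\alpha}$. Suppose that $d_0\le\eta\rho$. For every $n\ge0$ there is $f\ge0$, vanishing outside $B(x_0,\rho)$, such that $\|f\|_{p,q}\le1$ and
\[
\kappa\,(I_\alpha f)^{q'}\ge\sum_{k=0}^n(a_k-a_{k+1})\log\frac\rho{d_k}-C_2\qquad\text{on }K,
\]
where $C_2=C_2(N,\alpha,q,b)$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $b$. Since $p=N/\alpha$, the statement is invariant under dilations, and we take $\rho=1$. Put
\[
\lambda_k=a_k(\eta/d_k)^\alpha,\qquad\lambda^*=\max_{k\le n}\lambda_k\ge1.
\]
For $1\le\lambda<\lambda^*$, let $k(\lambda)$ be the least $k$ with $\lambda<\lambda_k$, and let $r(\lambda)=(a_{k(\lambda)}/\lambda)^{1/\alpha}$. Then, with $k=k(\lambda)$,
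\begin{equation}\label{ratio}
d_k/r(\lambda)=\eta(\lambda/\lambda_k)^{1/\alpha}.
\end{equation}
For $0<\lambda<1$ let $k(\lambda)=0$ and $r(\lambda)=1$. The function $k(\cdot)$ is non-decreasing, $r(\cdot)$ is non-increasing, and $d_{k(\lambda)}\le\eta r(\lambda)$ throughout $(0,\lambda^*)$. Writing $c_Q$ for the centre of $Q$, define
\[
E_\lambda=\bigcup_{Q\in\mathcal G_{k(\lambda)}}B(c_Q,r(\lambda)),\qquad f_0=\int_0^{\lambda^*}\chi_{E_\lambda}\,d\lambda.
\]

We check that $E_{\lambda'}\subset E_\lambda$ for $\lambda<\lambda'$. This is clear if $k(\lambda')=k(\lambda)$. Otherwise $r(\lambda')\le(1-\eta)r(\lambda)$, while each centre of generation $k(\lambda')$ is within $d_{k(\lambda)}\le\eta r(\lambda)$ of a centre of generation $k(\lambda)$, and the inclusion follows. Thus $f_0$ vanishes outside $B(x_0,1)$, and $\{f_0>\lambda\}\subset E_\lambda$.

Let $S=\int_1^{\lambda^*}a_{k(\lambda)}\,d\lambda/\lambda$. For $1\le\lambda<\lambda^*$ and $k=k(\lambda)$ we have
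\[
\lambda|E_\lambda|^{1/p}\le\omega_N^{1/p}b^{k/p}a_k=\omega_N^{1/p}a_k^{1/q}.
\]
By \eqref{distr}, the function $f=\omega_N^{-1/p}(p(S+1))^{-1/q}f_0$ therefore satisfies $\|f\|_{p,q}\le1$, also when $q=\infty$.

If $x\in K$, then for the same $\lambda$ and $k$ the set $E_\lambda$ contains $B(x,r(\lambda)-d_k)$. The case of equality in \eqref{bathtub}, together with \eqref{ratio} and the inequality $(1-y)^\alpha\ge1-Ny$ on $[0,1]$, gives
\[
I_\alpha\chi_{E_\lambda}(x)\ge p\Lambda\omega_N^{1/p}\,\frac{a_k}\lambda\big(1-N(\lambda/\lambda_k)^{1/\alpha}\big).
\]
The set where $k(\lambda)=k$ lies in $(0,\lambda_k)$, so integration yields
\[
I_\alpha f_0(x)\ge p\Lambda\omega_N^{1/p}\Big(S-N\alpha\sum_{k\ge0}a_k\Big).
\]
By \eqref{constants} and Bernoulli's inequality,
\[
\kappa\,(I_\alpha f(x))^{q'}\ge\frac{S+1}\alpha\Big(1-\frac C{S+1}\Big)_+^{q'}\ge\frac S\alpha-\frac{Cq'}\alpha.
\]
Finally, $a_{k(\lambda)}\ge\sum_{k\le n,\ \lambda<\lambda_k}(a_k-a_{k+1})$, and so
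\[
S\ge\sum_{k=0}^n(a_k-a_{k+1})\log\lambda_k\ge\alpha\sum_{k=0}^n(a_k-a_{k+1})\log\frac1{d_k}-C.
\]
In the last step we used $\sum(k+1)a_k<\infty$.
\end{proof}

The remaining two lemmas serve only for Theorem \ref{exact}. In both,
\begin{equation}\label{defA}
0<\sigma\le1,\qquad\sigma<\theta,\qquad A=\frac{2^\theta-1}{2^\theta-2^\sigma}>1.
\end{equation}
The first expresses the optimality of splitting into two equal parts.

\begin{lemma}\label{subadd}
Let $g(a)=(Aa^{-\sigma}-1)^{-1/\theta}$ for $0<a\le1$, and $g(0)=0$. If $u_1,\dots,u_l\ge0$ and $\sum u_i\le1$, then $g(\sum u_i)\le\sum g(u_i)$.
\end{lemma}

\begin{proof}
It is enough to treat two summands. For fixed $a\in(0,1)$, the quotient
\[
\frac{g(au)}{g(u)}=\Big(\frac{A-u^\sigma}{Aa^{-\sigma}-u^\sigma}\Big)^{1/\theta}
\]
decreases in $u\in(0,1]$. It therefore suffices to prove that $G(a):=g(a)+g(1-a)\ge g(1)$ on $[0,\frac12]$. By the choice of $A$, we have $G(\frac12)=g(1)=G(0)$. We shall show that $G$ is first non-decreasing and then non-increasing on $[0,\frac12]$.

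We have $g'(a)=\frac{A\sigma}\theta a^{\sigma/\theta-1}(A-a^\sigma)^{-1-1/\theta}$. The sign of $G'(a)$ is that of $D(a)=\log g'(a)-\log g'(1-a)$, and
\begin{equation}\label{Dprime}
a(1-a)D'(a)=\frac\sigma\theta-1+\sigma\Big(1+\frac1\theta\Big)\big(\xi(a)+\xi(1-a)\big),
\end{equation}
where $\xi(a)=(1-a)a^\sigma/(A-a^\sigma)$.

We claim that $\xi$ is concave on $(0,1)$. With $z=A^{-1/\sigma}a$, write
\[
\xi(a)=\frac{1-a}{1-z}\cdot\frac{(1-z)z^\sigma}{1-z^\sigma}.
\]
Since $A>1$, the first factor is a positive, decreasing, concave function of $a$. The second is positive and equals
\[
z-1+\frac{1-z}{1-z^\sigma}=z-1+\frac1\sigma\int_0^1\Big((1-\lambda+\lambda z^\sigma)^{1/\sigma}\Big)^{1-\sigma}d\lambda.
\]
It is increasing and concave, because power means of order $\sigma\le1$ are increasing and concave, and $0\le1-\sigma<1$. The product rule now gives $\xi''\le0$.

It follows that the right side of \eqref{Dprime} is non-decreasing on $(0,\frac12]$. Thus $D$ is first non-increasing and then non-decreasing there, where either part may be empty. As $D(\frac12)=0$, the set $\{D>0\}$ is an initial segment of $(0,\frac12)$. This is the required behaviour of $G$.
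\end{proof}

The proof of the next lemma uses the series and parallel laws for capacities on trees, for which see \cite{ARSW}.

\begin{lemma}\label{tree}
Let $K\subset\R^N$ be compact and let $j\ge0$. Let $\mathcal P_j=\{K\},\mathcal P_{j+1},\dots$ be finite partitions of $K$ into compact sets, each refining the previous one. Suppose that $\mu$ is a nonzero measure on $K$ with $\mu(P)\le(n+1)^{-1/\sigma}$ for all $n\ge j$ and $P\in\mathcal P_n$. Then there is a probability measure $\nu$ on $K$ such that
\[
\sum_{n\ge j}\sum_{P\in\mathcal P_n}\nu(P)^{1+\theta}\le A\,\mu(K)^{-\sigma}.
\]
\end{lemma}

\begin{proof}
Fix $n_1>j$. We show by downward induction on $n\in\{j,\dots,n_1\}$ that each $P\in\mathcal P_n$ with $\mu(P)>0$ carries a probability measure $\nu_{n,P}$ with
\[
\mathcal E_n(P):=\sum_{l=n}^{n_1}\sum_{P'\in\mathcal P_l}\nu_{n,P}(P')^{1+\theta}\le A\mu(P)^{-\sigma}-n.
\]
For $n=n_1$ any probability measure will do, since $\mu(P)^{-\sigma}\ge n+1$.

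Let $n<n_1$, and let $P_i$ be the members of $\mathcal P_{n+1}$ that are contained in $P$ and have positive measure. Put $u_i=(n+1)^{1/\sigma}\mu(P_i)$, so that $\sum u_i\le1$. The induction hypothesis reads $\mathcal E_{n+1}(P_i)\le(n+1)g(u_i)^{-\theta}$. Let $\nu_{n,P}$ be the convex combination of the $\nu_{n+1,P_i}$ with weights proportional to $\mathcal E_{n+1}(P_i)^{-1/\theta}$. By Lemma \ref{subadd},
\begin{align*}
\mathcal E_n(P)&=1+\Big(\sum_i\mathcal E_{n+1}(P_i)^{-1/\theta}\Big)^{-\theta}\\
&\le1+(n+1)\,g\Big(\sum_iu_i\Big)^{-\theta}=A\mu(P)^{-\sigma}-n.
\end{align*}
This completes the induction.

Now let $\nu$ be a weak-$*$ limit of a subsequence of the measures $\nu_{j,K}$ as $n_1\to\infty$. Each member of each partition is open and closed in $K$, so its mass converges along the subsequence. Fatou's lemma concludes the proof.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

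We fix a ball $B(x_0,\rho)\subset\Omega$ and write $\tau=\kappa t^{q'}$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper bound.} Let $\|f\|_{p,q}\le1$. By \eqref{hardy}, the function $\phi$ in Lemma \ref{rearr} has norm at most $1$ in $L^q(ds/s)$. H\"older's inequality, \eqref{Wpower} and \eqref{error} give, for every $m'>0$,
\[
\kappa\Big(\Lambda\int_0^\infty W_{m'}\phi\,\frac{ds}s\Big)^{q'}\le\frac1N\int_0^\infty W_{m'}^{q'}\frac{ds}s\le\Psi_h(m')+C_1,
\]
where $C_1=C_1(N,\alpha,q)>0$. By \eqref{rearrineq},
\begin{equation}\label{key}
\Phi_h(t)\le C_0m'\qquad\text{whenever}\quad\tau\ge\Psi_h(m')+C_1.
\end{equation}
Let $m=m_h(\tau)$ and $L=e^{NC_1}$. If $Lm\le h(R)$, then Lemma \ref{absorb} gives $\tau=\Psi_h(m)\ge\Psi_h(Lm)+C_1$, and so $\Phi_h(t)\le C_0Lm$ by \eqref{key}. If $Lm>h(R)$, then by \eqref{doubling}
\[
\Phi_h(t)\le\Hh(\Omega)\le\frac{\Hh(\Omega)}{h(R)}Lm\le\Big(\frac{\diam\Omega}R\Big)^NLm.
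\]

\emph{Lower bound.} Again let $m=m_h(\tau)$, so that $m\le h(R)$ and $\Psi_h(m)\ge\tau$. Take $b=2^N$, and let $a_k,\eta,C_2$ be as in Lemma \ref{cantor}. Fix a new constant $L=L(N,\alpha,q,R/\rho)\ge1$ such that
\[
L^{-1/N}R\le\eta\rho,\qquad\tfrac1N\log L>C_2+\log(R/\rho).
\]
Put $d_k=h^{-1}(b^{-k-1}m/L)$. By \eqref{doubling}, $d_{k+1}\le d_k/2$ and $d_0\le L^{-1/N}R\le\eta\rho$. Placing subcubes at all $2^N$ corners at each step, we obtain a Cantor set $K\subset\Omega$ of type $(b,(d_k))$ centred at $x_0$.

If $d_k\le r<d_{k-1}$, a ball $B$ of radius $r$ meets at most $C(N)$ cubes of $\mathcal G_{k-1}$. Then \eqref{natural} gives $\nu_K(B)\le Cb^{-k}\le Ch(r)/h(d_0)$. The last bound also holds for $r\ge d_0$. Summing it over a cover of $K$, we find
\begin{equation}\label{contentK}
\Hh(K)\ge C^{-1}h(d_0)=\frac m{CbL}.
\end{equation}

The sum $\sum_{i:\,d_i\le r}(a_i-a_{i+1})$ equals $1$ if $r\ge d_0$. If $d_k\le r<d_{k-1}$, it equals $a_k\ge(Lh(r)/m)^\theta$. We integrate against $dr/r$ over $(0,R)$ and use Lemma \ref{absorb}:
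\[
\sum_{k\ge0}(a_k-a_{k+1})\log\frac R{d_k}\ge\Psi_h(m/L)>\tau+C_2+\log\frac R\rho.
\]
Since $\sum(a_k-a_{k+1})=1$, Lemma \ref{cantor} with $n$ large provides $f\in L^{p,q}(\Omega)$ with $\|f\|_{p,q}\le1$ and $I_\alpha f>t$ on $K$. Thus $\Phi_h(t)\ge\Hh(K)$, and \eqref{contentK} finishes the proof.
\end{proof}

\begin{remark}
The upper bound used only $\|f\|_{(p,q)}\le p'$. Hence, if $\Phi_h$ is defined through the condition $\|f\|_{(p,q)}\le1$, as in \cite{MS}, then Theorems \ref{power} and \ref{main} hold with $(p')^{q'}\kappa$ in place of $\kappa$. The proof also shows that the upper bound in Theorem \ref{main} holds for every open set of finite measure, with constant $C(N,\alpha,q)(1+\Hh(\Omega)/h(R))$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{power} and Corollary \ref{dini}]
Let $h(r)=\omega_\beta r^\beta$. For $m\le h(R)$ one computes $\beta\Psi_h(m)=\log(h(R)/m)+1/\theta$. Hence
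\[
m_h(\tau)=\omega_\beta R^\beta\min\{1,e^{1/\theta-\beta\tau}\}.
\]
The factor $\omega_\beta R^\beta$ stays between two positive constants for $\beta\in(0,N]$, so Theorem \ref{power} follows from Theorem \ref{main}.

The discussion before Lemma \ref{absorb} shows that $m_h(\tau)\to0$ exactly when \eqref{dinicond} holds. This gives the first assertion of Corollary \ref{dini}. For the two examples write $m_h(\tau)=h(e^{-L})$. For large $\tau$ we have
\[
\tau=L+\log R+\int_L^\infty\Big(\frac{h(e^{-\ell})}{h(e^{-L})}\Big)^\theta d\ell.
\]
In case (1) the integral is $O(L^{1-\zeta})$, so $L^\zeta=\tau^\zeta+O(1)$. In case (2) it equals $L/(\delta\theta-1)$, so $L\sim\tau(\delta\theta-1)/(\delta\theta)$. Both assertions now follow from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{choquet}]
For $y>0$, apply Lemma \ref{rearr} with $h(r)=\omega_\beta r^\beta$ and $m=m(y)=2^{-\beta/N}h(R)e^{-y}$, so that $2s_0=Ve^{-Ny/\beta}$. Set
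\[
a(x,y)=W_{m(y)}(Ve^{-Nx/\beta}),\qquad\psi(x)=(N/\beta)^{1/q}\phi(Ve^{-Nx/\beta}).
\]
Then $\|\psi\|_{L^q(\R)}\le1$, and $a(x,y)=1$ for $0<x<y$. By \eqref{Wpower} and \eqref{error},
\[
\int_{\R\setminus(0,y)}a(x,y)^{q'}dx\le\frac\beta N\Big(\log2+\frac N{\beta\theta}+C\Big),
\]
which is bounded independently of $\beta$ and $y$.

Put $G(y)=(\int a(x,y)\psi(x)\,dx)^{q'}$ and $z_0=\max\{C_0h(R),\Hb(\Omega)\}$, and let
\[
H(\lambda)=\Hb\big(\{x\in\Omega:\exp(\beta\kappa|I_\alpha f(x)|^{q'})>\lambda\}\big).
\]
Then $H\le z_0$, and \eqref{rearrineq} gives $H(e^{G(y)})\le z_0e^{-y}$. The Choquet integral in question is therefore
\[
\int_0^\infty H(\lambda)\,d\lambda=\int_0^{z_0}|\{\lambda>0:H(\lambda)>z\}|\,dz\le z_0\int_0^\infty e^{G(y)-y}dy.
\]
By Lemma \ref{adams} this is at most $Cz_0$, and $z_0$ is bounded uniformly in $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\sigma=1/\delta$, and let $A$ be as in \eqref{defA}. We must show that $\tau^\delta\Phi_h(t)\to A^\delta$.

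\emph{Lower bound.} Take $b=2$ and $d_k=\exp(-2^{k\sigma}L)$, where $L$ is defined by $AL+\log\rho=\tau+C_2+1$. For large $t$ we have $d_0\le\eta\rho$, $d_{k+1}\le d_k/4$ and $h(d_k)=2^{-k}L^{-\delta}$. Placing two subcubes at opposite corners at each step, we obtain a Cantor set $K\subset\Omega$ of type $(2,(d_k))$ centred at $x_0$. Since
\[
\sum_{k\ge0}(a_k-a_{k+1})\log\frac\rho{d_k}=\log\rho+\frac{1-2^{-\theta}}{1-2^{\sigma-\theta}}L=\log\rho+AL,
\]
Lemma \ref{cantor} shows that $\Phi_h(t)\ge\Hh(K)$.

Distinct cubes of $\mathcal G_k$ are at distance at least $d_{k-1}/2$. A ball of radius $r$ with $d_k\le4r<d_{k-1}$ thus meets at most one of them. By \eqref{natural}, every ball $B$ of radius $r$ satisfies
\[
L^{-\delta}\nu_K(B)\le\min\{h(4r),h(d_0)\}\le h(r)\sup_{0<s\le d_0}\frac{h(4s)}{h(s)}.
\]
The supremum tends to $1$ as $t\to\infty$. Hence
\[
\Hh(K)\ge(1-o(1))L^{-\delta}=(1-o(1))(A/\tau)^\delta.
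\]

\emph{Upper bound.} Fix $\epsilon\in(0,1)$, and put $\Delta=(1+\epsilon)\log2$ and $c=(1+\epsilon)(\log2)^{-\delta}$. Choose $n_0\ge1$ such that
\[
\sum_{n\ge n_0}2N2^{-\epsilon n}\le\epsilon,\qquad
h(120\sqrt N\,2^{-n})\le c\,(n+1)^{-\delta}\quad\text{for }n\ge n_0.
\]
By Corollary \ref{dini} we may take $t$ so large that $\Phi_h(t)\le c\,n_0^{-\delta}$. Let $f\in L^{p,q}(\Omega)$ satisfy $f\ge0$ and $\|f\|_{p,q}\le1$. Put $U=\{x\in\Omega:I_\alpha f(x)>t\}$, and suppose that $M=\Hh(U)>0$. Let $\mu_0$ be the measure of mass $M$ given by Lemma \ref{frostman}.

We first pass to a tree, by means of random dyadic grids as in \cite{NTV}. For $z\in[0,1)^N$ let $\mathcal D_n$ be the family of dyadic cubes of side $2^{-n}$, translated by $z$. Let $Q_n(x)$ be the member of $\mathcal D_n$ that contains $x$. Call $x$ \emph{good} if
\[
B(x,e^{-n\Delta})\subset Q_n(x)\qquad\text{for all }n\ge n_0.
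\]
Since $e^{-n\Delta}=2^{-\epsilon n}2^{-n}$, a given point is good with probability at least $1-\epsilon$ when $z$ is uniformly distributed. By Fubini's theorem and inner regularity, we can fix $z$ and a compact set $K\subset U$ of good points with $\mu_0(K)\ge(1-\epsilon)^2M$.

For $n\ge n_0$, the nonempty sets $K\cap Q$ with $Q\in\mathcal D_n$ are compact, because $K$ avoids the boundaries of these cubes. They form a finite partition $\mathcal P_n$ of $K$, and we put $\mathcal P_{n_0-1}=\{K\}$. By the choice of $n_0$ and $t$, the measure $c^{-1}\mu_0|_K$ satisfies the hypothesis of Lemma \ref{tree}. We obtain a probability measure $\nu$ on $K$ with
\begin{equation}\label{energy}
\mathcal E:=\sum_{n\ge n_0}\sum_{Q\in\mathcal D_n}\nu(Q)^{1+\theta}\le A\Big(\frac c{(1-\epsilon)^2M}\Big)^{\sigma}.
\end{equation}

Next we localize the potential. Write $I_\alpha f=\int_0^\infty I_\alpha\chi_{\{f>\lambda\}}\,d\lambda$. By \eqref{bathtub}, the levels $\lambda\le e^{\alpha n_0\Delta}$ contribute at most $p\Lambda|\Omega|^{1/p}e^{\alpha n_0\Delta}$. For the other levels we split the kernel at distance $\lambda^{-1/\alpha}$, which gives
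\[
I_\alpha\chi_{\{f>\lambda\}}(x)\le\frac{\lambda^{p-1}}{\gamma(\alpha)}|\{f>\lambda\}|+p\Lambda\,|\{f>\lambda\}\cap B(x,\lambda^{-1/\alpha})|^{1/p}.
\]
The integral of the first term is at most a multiple of $\|f\|_{L^p}^p$, and this is bounded because $q\le p$. Substitute $\lambda=e^{\alpha\ell}$, and let $E(\ell)=\{f>e^{\alpha\ell}\}$. Points of $K$ are good and lie in $U$, so for $x\in K$
\begin{equation}\label{local}
t\le C_\epsilon+N\Lambda\sum_{n\ge n_0}\int_{n\Delta}^{(n+1)\Delta}e^{\alpha\ell}|E(\ell)\cap Q_n(x)|^{1/p}d\ell,
\end{equation}
where $C_\epsilon$ is independent of $f$ and $t$.

By H\"older's inequality, followed by Jensen's inequality with the weights $\nu(Q)$ and the exponent $q'/p'\ge1$,
\begin{align*}
\sum_{Q\in\mathcal D_n}\nu(Q)|E(\ell)\cap Q|^{1/p}
&\le|E(\ell)|^{1/p}\Big(\sum_{Q\in\mathcal D_n}\nu(Q)^{p'}\Big)^{1/p'}\\
&\le|E(\ell)|^{1/p}\Big(\sum_{Q\in\mathcal D_n}\nu(Q)^{1+\theta}\Big)^{1/q'}.
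\end{align*}
Also, \eqref{distr} says that $N\int_\R(e^{\alpha\ell}|E(\ell)|^{1/p})^qd\ell\le1$. We integrate \eqref{local} against $\nu$ and apply H\"older's inequality in $\ell$. The result is
\[
t\le C_\epsilon+\Lambda(N\Delta\mathcal E)^{1/q'},
\]
so that $\kappa(t-C_\epsilon)^{q'}\le\Delta\mathcal E$ for $t>C_\epsilon$. In view of \eqref{energy} and the identity $c\Delta^\delta=(1+\epsilon)^{1+\delta}$, this means that
\[
M\le\frac{(1+\epsilon)^{1+\delta}}{(1-\epsilon)^2}\Big(\frac A{\kappa(t-C_\epsilon)^{q'}}\Big)^\delta.
\]
We take the supremum over $f$, let $t\to\infty$, and then let $\epsilon\to0$. This gives $\limsup_{t\to\infty}\tau^\delta\Phi_h(t)\le A^\delta$.
\end{proof}

\end{document}
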